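\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\sC{{\mathcal C}}
\def\sB{{\mathcal B}}
\def\Ex{{\mathsf E}}
\def\Prob{{\mathsf P}}
\def\rt{\tilde r}

\title{Large Parts of Locally Restricted Compositions\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compositions whose parts occupy a $d$-dimensional array, or any
graph of bounded degree, and obey local restrictions.
Carlitz and alternating arrays are examples.
For asymptotically free arrays, in every dimension and at every density
above the minimum, we prove that the numbers of large parts are
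asymptotically independent and Poisson once a single random scale factor
is given. No decay of correlations is assumed.
Formulas follow for the largest part, the number of distinct parts and the
probability of being gap-free.
For classes defined by inequalities the scale factor is deterministic away
from first-order phase transitions.
We show that for other classes it can remain random as soon as $d\ge2$,
and that alternating arrays have arbitrarily many first-order transitions
when $d$ is large.
\end{abstract}

\section{Introduction}

The large parts of a random composition resemble those of a sample of
independent geometric variables.
Bender, Canfield and Gao~\cite{BCG} made this precise for the one-rowed
compositions that they called asymptotically free, and raised the problem
of finding further classes with the same behavior.
For their classes the following facts are known~\cite{BC2,BCG}.
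\begin{itemize}
\item[(a)]
The generating function has a dominant simple pole at some $r<1$.
\item[(b)]
The numbers of parts of sizes $j$ near $\log_{1/r}n$ are asymptotically
independent Poisson variables with means $Cnr^j$, for a constant $C$.
\item[(c)]
The largest part, the number of distinct parts and the chance of being
gap-free are therefore governed by $r$ and $C$.
\end{itemize}
Arrays with a fixed number of rows are included, since they can be written
in one row.
The proofs rest on an isolated eigenvalue of a transfer matrix, and they
do not apply when two dimensions grow.
The difficulty is not only technical: a locally restricted array is a
lattice spin system, and we shall see that even alternating arrays undergo
phase transitions.

Our principal results, Theorems~\ref{thm:main} and~\ref{thm:arrays}, give
the law of the large parts in every dimension, including at phase
transitions. It is (b) with $Cn$ replaced by an explicit random variable.
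The remaining theorems concern when that variable is a constant.
We begin with the definitions.

\begin{definition}[Compositions on a shape]
A {\em shape} is a finite graph. Its vertices are called {\em sites},
their set is $V$, and $N=|V|$.
The set of sites within distance $R$ of $S\subseteq V$ is $B(S,R)$.
A {\em composition} is a map $c:V\to\N=\{1,2,\dots\}$.
Its {\em parts} are the values $c_v$ and its sum is $|c|$.

A {\em local restriction} is a collection of conditions, each involving
only the parts on one clique of the graph.
The compositions satisfying all of them form a {\em class} $\sC$.
We write $C(n)$ for the number of $c\in\sC$ with $|c|=n$, and
$Z(r)=\sum_nC(n)r^n$.
\end{definition}

\noindent
Any restriction of bounded span has this form after edges are added
between nearby sites.

\begin{definition}[Free sites]
For $c\in\sC$ let $A_v(c)$ be the set of $x\in\N$ such that replacing
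$c_v$ by $x$ gives a member of $\sC$.
This set is determined by the parts at the neighbors of $v$.
The site $v$ is {\em free} in $c$ if $A_v(c)$ is infinite.
\end{definition}

\begin{definition}[Asymptotically free]\label{def:free}
Let $K\in\N$ and let $\varphi:\N\to\N$ satisfy $\varphi(P)>P$.
A class on a shape of maximum degree at most $K$ is {\em asymptotically
free}, with constants $K$ and $\varphi$, if the following hold.
\begin{itemize}
\item[(a)]
If all neighbors of $v$ have parts at most $P$, then $A_v(c)$ contains
either all or none of the integers $x\ge\varphi(P)$.
\item[(b)]
Every site is within distance $K$ of a site that is free in some member of
$\sC$ whose parts are all at most $K$.
\item[(c)]
There is a {\em background} $g\in\sC$, with parts at most $K$, that can be
{\em patched} into any $c\in\sC$ on any $S\subseteq V$. This means that
some $c'\in\sC$ agrees with $g$ on $S$, agrees with $c$ outside $B(S,K)$,
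and has $c'_u\le K$ wherever $c'_u\ne c_u$.
\end{itemize}
\end{definition}

\noindent
Conditions (a) and (b) are the analogues of those in~\cite{BCG}.
Condition (c) replaces recurrence, which is a one-dimensional notion.

\begin{example}[Carlitz and alternating compositions]\label{ex:basic}
In a {\em Carlitz} composition adjacent parts are different.
This class is asymptotically free on all shapes of bounded degree.
Take for $g$ a proper coloring with boundedly many colors. To patch, copy
$g$ on $S$ and then recolor the neighbors of $S$ greedily.
The same works if differences of adjacent parts must avoid a fixed finite
set.

Next let the shape be the Hasse diagram of a poset, with bounded degree
and bounded height, and impose $<$ or $\le$ along each edge.
Take for $g$ the least composition. To patch, copy $g$ on the down-set
generated by $S$. The free sites are the maximal elements.
In particular this covers {\em alternating} arrays, in which the part at
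each even site of the grid is at least as large as its neighbors.
\end{example}

\begin{conventions}
The following notation is used throughout.
\begin{itemize}
\item
Limits refer to a sequence of asymptotically free classes with the same
$K$ and $\varphi$, with $N\to\infty$, and with a sum $n$ chosen for each.
\item
$\Prob$ and $\Ex$ refer to the uniform distribution on compositions of $n$
in $\sC$. For $0<r<1$, $\Prob_r$ and $\Ex_r$ refer to the {\em Boltzmann
distribution}, which gives $c\in\sC$ probability $r^{|c|}/Z(r)$.
\item
We write $\log$ for $\log_{1/r}$ and $\ln$ for the natural logarithm.
\item
The letters $a$ and $b$ denote small and large positive constants,
independent of $N$, which may change from one use to the next.
\end{itemize}
\end{conventions}

\begin{definition}[Recurrent and gap-free]
A value $j$ is {\em recurrent} if there is an $R$ such that, throughout the
sequence, every site is within distance $R$ of a site at which some member
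of $\sC$ with all parts at most $R$ has the part $j$.
Every $j\ge\varphi(K)$ is recurrent, so the number $\nu$ of other values is
finite.
We call $c$ {\em gap-free} if no recurrent value below its largest part is
missing from it.
\end{definition}

The results are expressed through the statistic
\begin{equation}\label{eq:U}
U(c)=\sum_{v\text{ free in }c}\frac1{z_v},
\qquad\text{where}\quad z_v=\sum_{x\in A_v(c)}r^x,
\end{equation}
and the functions
\begin{gather*}
f(x)=\sum_{j\ge1}\bigl(1-e^{-xr^j}\bigr),\qquad
\pi_k(x)=\sum_{j\in\Z}e^{-xr^j}\frac{(xr^j)^k}{k!}\quad(k\ge1),\\
q(x)=\sum_{k\in\Z}\exp\Bigl(-\frac{xr^{k+1}}{1-r}\Bigr)
\prod_{j\le k}\bigl(1-e^{-xr^j}\bigr).
\end{gather*}
These functions also govern the one-rowed case~\cite{BCG}.
Both $\pi_k$ and $q$ are periodic in $\log x$.
Up to a periodic term of mean zero and an error $o(1)$, $f(x)$ equals
$\log x+\gamma\log e-\frac12$, where $\gamma$ is Euler's constant.

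\begin{theorem}[Main theorem]\label{thm:main}
Fix $0<r<1$ and suppose that
\begin{equation}\label{eq:H}
\Delta:=\ln\frac{Z(r)}{C(n)r^n}=o\Bigl(\frac N{\ln^2N}\Bigr).
\end{equation}
Let $\zeta_j$ count the parts equal to $j$ in a uniformly random composition
$c$ of $n$.
There is a random variable $W=W(c)$, with $aN\le W\le bN$ and
$(W-U)/N\to0$ in probability, for which the following hold.
\begin{itemize}
\item[(a)]
$C(n+t)\sim C(n)r^{-t}$ uniformly for $t=O(\log N)$.
\item[(b)]
Given $W$, let $\xi_j$ be independent Poisson variables with means $Wr^j$.
For some $\omega=\omega(N)\to\infty$, the total variation distance between
the laws of
$$
\bigl(W,(\zeta_j)_{j\ge\log N-\omega}\bigr)
\quad\text{and}\quad
\bigl(W,(\xi_j)_{j\ge\log N-\omega}\bigr)
$$
tends to zero.
\item[(c)]
The largest part $M$ satisfies, uniformly in $k$,
$$
\Prob(M\le k)=\Ex\exp\Bigl(-\frac{Wr^{k+1}}{1-r}\Bigr)+o(1).
$$
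Also $\Ex M=\Ex f\bigl(W/(1-r)\bigr)+o(1)$.
\item[(d)]
The number $D$ of distinct recurrent parts satisfies
$\Ex D+\nu=\Ex f(W)+o(1)$.
\item[(e)]
The probability that $c$ is gap-free is $\Ex q(W)+o(1)$.
\item[(f)]
For fixed $k\ge1$, the largest part occurs exactly $k$ times with
probability $(1-r)^k\,\Ex\pi_k\bigl(W/(1-r)\bigr)+o(1)$.
\item[(g)]
For fixed $k\ge1$, the expected number of recurrent values that occur
exactly $k$ times is $\Ex\pi_k(W)+o(1)$.
\end{itemize}
\end{theorem}

Hypothesis (\ref{eq:H}) asks only for a rough estimate of $\ln C(n)$.
For arrays it holds at every density above the minimum.

\begin{definition}[Array classes]\label{def:array}
Take a graph on $\Z^d$ whose edges have $\ell^\infty$-length at most $p$,
a local restriction on it, and a bounded $g:\Z^d\to\N$ satisfying the
restriction. Suppose that all three are invariant under translation by
$\kappa\Z^d$.
An {\em array class} is a sequence of asymptotically free classes $\sC_L$
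on the cubes $\{1,\dots,L\}^d$, for large multiples $L$ of $\kappa$, with
common constants, whose edges, conditions and backgrounds agree with those
on $\Z^d$ except within a bounded distance of the boundary.
It is {\em monotone} if each $\sC_L$ is closed under sitewise maximum and
minimum.
\end{definition}

\noindent
Here $N=L^d$. Carlitz and alternating arrays qualify, either as ordinary
arrays or wrapped around a torus.
Classes defined by inequalities between parts, as in
Example~\ref{ex:basic}, are monotone.

\begin{theorem}[Every dimension and density]\label{thm:arrays}
Consider an array class in dimension $d\ge1$.
\begin{itemize}
\item[(a)]
The limits $\psi(r)=\lim N^{-1}\ln Z(r)$ and
$\rho_0=\lim N^{-1}\min_{c\in\sC_L}|c|$ exist, and $\psi$ is a strictly
convex function of $\ln r$.
For $\rho>\rho_0$ the function $\psi(r)-\rho\ln r$ has a unique minimizer
$r(\rho)\in(0,1)$, and every point of $(0,1)$ arises in this way.
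\item[(b)]
If $\rho>\rho_0$, $n=\rho N+O(L^{d-1})$ and $r=r(\rho)$, then
$$
\ln C(n)=N\bigl(\psi(r)-\rho\ln r\bigr)+O(NL^{-1/4})
$$
and $\Delta=O(NL^{-1/4})$. Hence Theorem~\ref{thm:main} applies.
\item[(c)]
Choose uniformly among the arrays of sum $n$ of all sides $L$, and let $r$
solve $\psi(r)=0$. With probability tending to one, the side satisfies
$N=\Theta(n)$ and $\Delta=O(NL^{-1/4})$. Hence Theorem~\ref{thm:main}
applies conditionally on $L$.
\end{itemize}
\end{theorem}

Call $r$ a {\em transition point} if $\psi$ is not differentiable at $r$.
These are the first-order phase transitions. There are at most countably
many, and each equals $r(\rho)$ for a whole interval of densities.

\begin{theorem}[Independent Poisson variables]\label{thm:monotone}
In Theorem~\ref{thm:arrays}(b), suppose that the class is monotone and that
$r(\rho)$ is not a transition point.
Then Theorem~\ref{thm:main} holds with $W=CN$ for a constant $C>0$.
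\end{theorem}

\begin{theorem}[The scale can be random]\label{thm:random}
For each $d\ge2$ there is an array class with analytic $\psi$ such that, at
every density $\rho>\rho_0$, the law of $\zeta_{\lfloor\log N\rfloor}$
is bounded away from all Poisson laws in total variation as $L\to\infty$.
\end{theorem}

\begin{theorem}[Transitions of alternating arrays]\label{thm:alt}
For alternating arrays, as $d\to\infty$ and locally uniformly in $r$,
\begin{equation}\label{eq:psi alt}
\psi(r)=\ln\frac r{1-r}+\frac12\max_{j\ge0}\ln\bigl(r^j(1-r^{j+1})\bigr)
+O(e^{-ad}).
\end{equation}
For $h\ge1$ let $r_h\in(0,1)$ solve $r^h(1+r)=1$.
Given $h$ and $\epsilon>0$, in every sufficiently large dimension there is
a transition point within $\epsilon$ of $r_h$.
In particular the number of transition points tends to infinity with $d$.
\end{theorem}

\section{Discussion and Examples}

\begin{remark}[Some previous results]
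The largest part was studied for unrestricted compositions by Odlyzko and
Richmond~\cite{OR} and for Carlitz compositions by Knopfmacher and
Prodinger~\cite{KP}. Hitczenko and Knopfmacher~\cite{HK} treated
gap-freeness of unrestricted compositions and of geometric samples.
The general one-rowed theory is due to Bender and
Canfield~\cite{BC1,BC2,BC3} and, for large parts, to Bender, Canfield and
Gao~\cite{BCG}. That paper is the closest to this one, and parts (c)--(g)
of Theorem~\ref{thm:main} are modelled on its main theorem.
Bender and Gao~\cite{BG} later treated supercritical compositional
structures. We know of no earlier limit law for the large parts of
restricted arrays with two growing dimensions.

For lattice systems, Abadi, Chazottes, Redig and Verbitskiy~\cite{ACRV}
proved exponential laws for rare patterns under a mixing condition, and
Dobrushin and Tirozzi~\cite{DT} handled conditioning on a sum through a
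local central limit theorem. Neither tool is available at all densities.
Peled and Spinka~\cite{PS} proved long-range order in high dimensions for
systems with finitely many spin values whose dominant patterns are
equivalent under a symmetry. In Theorem~\ref{thm:alt} the values are
unbounded and the competing patterns are not equivalent.
\end{remark}

\begin{remark}[Origins of the methods]
Our main observation is that a positive proportion of the parts can be
varied independently, and that given everything else they form an
unrestricted composition. The few statistics needed to describe that
composition concentrate so strongly under $\Prob_r$ that
(\ref{eq:H}) lets us pass to $\Prob$.

Several ingredients are borrowed.
Deriving a ratio limit from a supply of local moves goes back to
Kesten~\cite{Ke}. Conditioning a Boltzmann distribution is familiar from
Fristedt~\cite{Fr}, and the block construction for Theorem~\ref{thm:arrays}
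is a quantitative form of a classical one~\cite{La}.
Lemma~\ref{lem:fkg} is in the spirit of Lebowitz and Martin-L\"of~\cite{LM}.
H\"aggstr\"om~\cite{Ha} encoded the Ising model by hard constraints, as we
do for Theorem~\ref{thm:random}.
Lemma~\ref{lem:faults} adapts the bound of Kahn~\cite{Ka} and Galvin and
Tetali~\cite{GT}, proved through H\"older's inequality as in~\cite{LZ} and
applied to whole columns as by Engbers and Galvin~\cite{EG}.
Hadas and Peled~\cite{HP} used chessboard estimates to obtain long-range
order for the hard-core model in high dimensions. The last step for
Theorem~\ref{thm:alt} follows the scheme of Koteck\'y and
Shlosman~\cite{KS}.
\end{remark}

\begin{example}[Carlitz arrays and gap-freeness]
For Carlitz arrays $\rho_0=3/2$ and every value is recurrent.
In every dimension and at every density $\rho>3/2$, the largest part and
the number of distinct parts have expectation $\log N+O(1)$.

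Let $p_m$ be the probability that $m$ independent geometric variables of
ratio $r$ include every value up to their maximum.
Then $p_m=q(m(1-r))+o(1)$; see~\cite{BCG}.
By Theorem~\ref{thm:main}(e), every limit point of the gap-free probability
lies between $\liminf p_m$ and $\limsup p_m$, whatever the law of $W$.
Thus $r$ determines this probability up to the small oscillation already
present in one dimension.
For $r=1/2$ one has $p_m=1/2$~\cite{HK}. So in any array class, at a density
with $r(\rho)=1/2$, the gap-free probability tends to exactly $1/2$.
\end{example}

\begin{example}[Arbitrary shapes]
Theorem~\ref{thm:main} needs no lattice structure. On any sequence of
shapes, for instance trees or expanders, $|c|\le bN$ with
$\Prob_r$-probability $1-o(1)$, by (\ref{eq:crude}) below.
Hence $\Delta\le2\ln N$ for all $n$ outside a set of sums of
$\Prob_r$-probability $o(1)$.
\end{example}

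\begin{example}[The golden ratio]
The first two values in Theorem~\ref{thm:alt} are $r_1=(\sqrt5-1)/2$ and
$r_2\doteq0.7549$. The main term of (\ref{eq:psi alt}) vanishes at $r_1$.
So the root of $\psi(r)=0$, which governs alternating cubes of unspecified
side, tends to the reciprocal of the golden ratio as $d\to\infty$.
\end{example}

\begin{remark}[What is not proved]
Patching requires repairs of bounded range and recurrence does not, so
Definition~\ref{def:free} omits some of the one-rowed classes of~\cite{BCG}.
We do not determine $C(n)$ up to a factor $1+o(1)$.
We also leave open whether $W/N$ is asymptotically constant for Carlitz
arrays, or for monotone classes at transition points.
\end{remark}

\section{Statement of Lemmas}

Lemmas~\ref{lem:surgery}--\ref{lem:small} lead to Theorem~\ref{thm:main},
and the other three concern arrays.
The first two lemmas do not use (\ref{eq:H}), and their constants can be
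chosen locally uniformly in $r$.

\begin{lemma}[Local surgery]\label{lem:surgery}
Fix $R\ge K$.
\begin{itemize}
\item[(a)]
Let $I\subseteq V$ and $c'\in\sC$. The sum of $r^{|c|}$ over all $c$ that
can be turned into $c'$ by changing some parts in $I$ to values at most $R$
is at most $b^{|I|}r^{|c'|}$.
\item[(b)]
For $S\subseteq V$ and $x\in\N^S$ we have
$\Prob_r(c|_S=x)\le b^{|S|}r^{|x|}$.
\item[(c)]
Suppose $B(V_0,R)=V$, and for each $v\in V_0$ let $c^v\in\sC$ have all
parts at most $R$. With $\Prob_r$-probability $1-O(e^{-aN})$, there are at
least $aN$ sites $v\in V_0$ such that $c$ agrees with $c^v$ on $B(v,1)$.
\end{itemize}
\end{lemma}

\begin{definition}[Open and loose sites]
Fix $P\ge K$ and put $Q=\varphi(P)$.
A site $v$ is {\em open} if it is free and all its neighbors have parts at
most $P$. It is {\em loose} if it is open and $c_v\ge Q$.
Let $m$ be the number of loose sites, and put
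$$
s=\sum_{v\ \mathrm{loose}}(c_v-Q),\qquad
W_P=(1-r)r^{-Q}m,\qquad
U_P=\sum_{v\ \mathrm{open}}\frac1{z_v}.
$$
\end{definition}

\begin{lemma}[Loose parts]\label{lem:loose}
Let $\eta\to0$ with $\eta^2N\to\infty$. For each fixed $P\ge K$ there is an
$a_P>0$ such that, outside an event of $\Prob_r$-probability
$O(\exp(-a_P\eta^2N))$,
$$
aN\le W_P\le bN,\qquad |W_P-U_P|\le\eta N,\qquad
\Bigl|\frac s{s+m}-r\Bigr|\le\eta .
$$
Here $a$ and $b$ do not depend on $P$.
\end{lemma}

In Lemmas~\ref{lem:ratio}--\ref{lem:small} we assume (\ref{eq:H}) and fix
$\eta$ so that
\begin{equation}\label{eq:eta}
\Delta+\ln N=o(\eta^2N)\quad\text{and}\quad\eta\ln N\to0.
\end{equation}
Every event $\mathcal E$ satisfies
\begin{equation}\label{eq:transfer}
\Prob(\mathcal E)\le e^\Delta\,\Prob_r(\mathcal E).
\end{equation}
The exceptional events in Lemmas~\ref{lem:surgery}(c) and~\ref{lem:loose}
therefore have $\Prob$-probability $o(1/N)$.

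\begin{lemma}[Ratios]\label{lem:ratio}
Uniformly for integers $|t|\le\eta N$,
$$
C(n-t)=C(n)\,r^t\exp\bigl(O(\eta|t|)+o(1)\bigr).
$$
The upper bound in this estimate holds for all integers $t$.
\end{lemma}

\begin{lemma}[Separation of large parts]\label{lem:separate}
There is an $\rt=re^{O(\eta)}$ for which the following hold, with implied
constants independent of $k$ and $P$.
\begin{itemize}
\item[(a)] $\Prob(M\ge\log N+k)=O(\rt^{\,k})$.
\item[(b)] The probability that a part of size at least $\log N-k$ has a
neighbor exceeding $P$ is $O(\rt^{\,P-k})$.
\item[(c)] For fixed $P\ge K$,
$\limsup\Prob\bigl(|U-W_P|>r^{P/2}N\bigr)=O(r^{P/2})$.
\end{itemize}
\end{lemma}

\begin{lemma}[Unrestricted compositions]\label{lem:weak}
Let $aN\le m\le N$ and $|s/(s+m)-r|\le\eta$.
Choose $(y_1,\dots,y_m)$ uniformly among the vectors of nonnegative integers
with sum $s$, and let $X_i$ count its entries equal to $i$.
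The following hold uniformly in $m$ and $s$.
\begin{itemize}
\item[(a)]
For fixed $\omega$, the variables $X_i$ with $|i-\log N|\le\omega$ are
within $o(1)$ in total variation of independent Poisson variables with
means $m(1-r)r^i$.
\item[(b)]
For fixed $k$ and $0\le i\le\log N$, the probability that $X_i<k$ is
$O\bigl((r^{-i}+\log^2N)/N\bigr)$.
\end{itemize}
\end{lemma}

\begin{lemma}[Small values are present]\label{lem:small}
For fixed $k$, uniformly in $\omega\ge0$,
$$
\sum_{j\le\log N-\omega,\ j\ \mathrm{recurrent}}\Prob(\zeta_j<k)
=O(r^\omega)+o(1).
$$
\end{lemma}

A {\em local sum} on an array class is a function $F=\sum_vF_v(c)$, where
the $F_v$ are uniformly bounded, depend only on parts within a fixed
distance of $v$, and follow a $\kappa$-periodic rule away from the boundary.

\begin{lemma}[Blocks]\label{lem:blocks}
For every local sum $F$ there is a continuous function $\psi_F$ such that,
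locally uniformly in $r\in(0,1)$ and real $t$,
$$
\frac1N\ln\sum_{c\in\sC_L}r^{|c|}e^{tF(c)}=\psi_F(r,t)+O(L^{-1/2}).
$$
The function $\psi_F$ does not depend on the rules near the boundary.
\end{lemma}

\begin{lemma}[Concentration in monotone classes]\label{lem:fkg}
Let $F$ be a local sum on a monotone array class. Suppose that $r$ is not a
transition point and that $r^{(L)}\to r$. There is a constant $\bar F$ such
that, for each $\epsilon>0$, the probability
$\Prob_{r^{(L)}}(|F-\bar FN|>\epsilon N)$ is exponentially small in $N$.
\end{lemma}

For the last lemma consider alternating arrays on the torus $(\Z/L\Z)^d$,
with $L$ even. {\em Subtract $1$ from every part.}
Call the even sites {\em high} and the odd sites {\em low}.
The {\em level} of a high site is the largest part among its neighbors, and
the level of a low site is the smallest.
Put $w_j=r^j(1-r^{j+1})$ and $w=\max_{j\ge0}w_j$.

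\begin{lemma}[Levels rarely change]\label{lem:faults}
Let $J\subset(0,1)$ be compact, and let $H$ be a finite set that contains
every $j$ with $w_j=w$, for every $r\in J$.
Call an edge {\em faulty} unless its ends have the same level and that
level lies in $H$. If $d\ge d_0(J,H)$, $L$ is sufficiently large and
$r\in J$, then
$$
\Prob_r\bigl(\text{at least $N/(40d)$ edges are faulty}\bigr)\le e^{-N/d^3}.
$$
Moreover (\ref{eq:psi alt}) holds uniformly on $J$.
\end{lemma}

\section{Skeletons and Three Inequalities}\label{sec:tools}

\subsection{Skeletons}

Fix $P\ge K$. At an open site every value $x\ge Q$ is allowed, by
Definition~\ref{def:free}(a).
No two loose sites are adjacent, because $Q>P$.
The loose parts of $c$ can therefore be replaced simultaneously by
arbitrary values that are at least $Q$.

Such a replacement does not change the set of loose sites. A neighbor of a
loose site has part at most $P$, so it is loose neither before nor after.
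Every other site keeps the parts at its neighbors, and its own part stays
on the same side of $Q$.

The {\em skeleton} of $c$ is obtained by setting every loose part equal to
$Q$. By the above, the compositions with a given skeleton correspond to all
vectors $(c_v-Q)_{v\text{ loose}}$ of $m$ nonnegative integers.
Given the skeleton, we conclude the following.
\begin{itemize}
\item Under $\Prob_r$ the entries are independent, each equal to $i$ with
probability $(1-r)r^i$.
\item Under $\Prob$ the sum $s$ is determined, and the vector is uniform
among the $\binom{s+m-1}{m-1}$ vectors with that sum.
\end{itemize}
We also record that $r^{KN}\le Z(r)\le(r/(1-r))^N$. Thus, for fixed $r<x<1$,
\begin{equation}\label{eq:crude}
\Ex_r\,(x/r)^{|c|}=Z(x)/Z(r)\le e^{bN}.
\end{equation}

\subsection{Results from the literature}

These are needed only for Theorems~\ref{thm:monotone} and~\ref{thm:alt}.

\medskip\noindent{\bf The FKG inequality}~\cite{FKG}.
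If a probability measure $\mu$ on a finite distributive lattice satisfies
$\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$, then any two increasing
functions are nonnegatively correlated, as are any two decreasing ones.

\medskip\noindent{\bf Finner's inequality}~\cite{Fi}.
Let $\mu_i$ be finitely many finite measures. Let each function $f_x\ge0$
depend only on the coordinates in a set $I_x$, and suppose that every $i$
lies in exactly $k$ of these sets. Then
$$
\int\prod_xf_x\,\prod_id\mu_i\le
\prod_x\Bigl(\int f_x^k\prod_{i\in I_x}d\mu_i\Bigr)^{1/k}.
$$

\medskip\noindent{\bf The chessboard estimate}~\cite{FILS},
\cite[Chapter~10]{FV}.
Cut the torus, by equally spaced coordinate hyperplanes through sites, into
$k$ closed cubes, with an even number in each direction.
Suppose that a probability measure is invariant under the reflections in
these hyperplanes and the translations permuting the cubes.
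Suppose also that, for each reflection, the two halves of the torus are
independent given the parts on the two fixed hyperplanes.
Attach to each cube an event determined by its parts, so that the
reflections carry these events to one another.
Then any $j$ of the events occur together with probability at most
$(\text{the probability that all $k$ occur})^{j/k}$.

\section{Proofs of Lemmas~\ref{lem:surgery} and~\ref{lem:loose}}

\begin{proof}[Proof of Lemma~\ref{lem:surgery}]
(a) At each $u\in I$, either $c_u=c'_u$ or $c'_u\le R$.
So the sum of $r^{c_u-c'_u}$ over the possible $c_u$ is at most
$1+r^{1-R}/(1-r)$. Multiply over $u\in I$.

(b) Patch $g$ on $S$ into each $c$ with $c|_S=x$.
As in (a), the compositions leading to a given $c'$ have total weight at
most $r^{|c'|}r^{|x|-K|S|}b^{|B(S,K)|}$.
Since the degrees are bounded, $|B(S,K)|=O(|S|)$. Now sum over $c'$.

(c) We first show how to {\em plant} $c^v$ at $v$ in an arbitrary
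$c\in\sC$.
Let $c^1$ be $c$ with $g$ patched on $B(v,K+2)$.
Let $c^2$ be $c^v$ with $g$ patched on $V\setminus B(v,K+1)$.
Then $c^2$ agrees with $c^v$ on $B(v,1)$, and $c^1=c^2=g$ at distance $K+2$
from $v$.
Define $c'$ to be $c^2$ on $B(v,K+1)$ and $c^1$ elsewhere.
On a clique meeting $B(v,K+1)$ we have $c'=c^2$, and on any other clique
$c'=c^1$. Hence $c'\in\sC$.
It arises from $c$ by changing parts in $I_v=B(v,2K+2)$ to values at most
$R$.

By (a), given the parts outside $I_v$, the $\Prob_r$-probability that $c$
agrees with $c^v$ on $B(v,1)$ is at least $b^{-|I_v|}$. This is bounded
away from zero.
Choose greedily $aN$ sites $v\in V_0$ with disjoint balls $I_v$.
The number of them at which agreement occurs dominates a binomial variable
with a fixed positive success probability. Chernoff's bound gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loose}]
Partition $V$ into $K+1$ independent sets.
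Given the parts outside one of them, the parts inside are independent under
$\Prob_r$, and $c_v=x$ with probability $r^x/z_v$ for $x\in A_v(c)$.
Whether $v$ is open is determined by the conditioning, and an open site is
loose with probability $r^Q/((1-r)z_v)$. Therefore the variables
$$
(1-r)r^{-Q}\,\mathbf 1(v\text{ loose})-\mathbf 1(v\text{ open})/z_v
$$
in that set are conditionally independent, have mean zero, and are at most
$r^{-Q}$ in absolute value. Hoeffding's inequality for each of the $K+1$
sets gives $|W_P-U_P|\le\eta N$ with the required probability.

Apply Lemma~\ref{lem:surgery}(c) to the sites and compositions in
Definition~\ref{def:free}(b). It gives $aN$ sites that are open for every
$P\ge K$. Since $z_v\le r/(1-r)$, the lower bound on $U_P$, and hence on
$W_P$, follows.

By Lemma~\ref{lem:surgery}(b), the probability that at least $j$ parts are
$Q$ or more is at most
$$
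\binom Nj\Bigl(\frac{br^Q}{1-r}\Bigr)^j\le e^{-j}
\quad\text{when}\quad j=\Bigl\lceil\frac{e^2br^QN}{1-r}\Bigr\rceil .
$$
Outside this event $W_P\le e^2bN$.

Finally, condition on a skeleton with $W_P\ge aN$.
Then $s$ is a sum of $m=\Theta(N)$ independent geometric variables with
mean $r/(1-r)$. Chernoff's bound gives $|s/m-r/(1-r)|\le\eta$ with the
required probability. This implies $|s/(s+m)-r|\le\eta$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:ratio} and~\ref{lem:separate}}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Take $P=K$. Call a composition {\em typical} if $W_P\ge aN$ and
$|s/(s+m)-r|\le\eta$, with $a$ as in Lemma~\ref{lem:loose}.
This property depends only on its skeleton and its sum.
Let $C^*(k)$ count the typical compositions of $k$.
By Lemma~\ref{lem:loose} and (\ref{eq:eta}), uniformly in $t$,
\begin{equation}\label{eq:atypical}
C(n-t)-C^*(n-t)\le r^{t-n}Z(r)\,\Prob_r(\text{not typical})
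=o\bigl(C(n)r^t\bigr).
\end{equation}

For a fixed skeleton, lowering $s'$ to $s'-1$ multiplies the number
$\binom{s'+m-1}{m-1}$ of compositions by $s'/(s'+m-1)$.
This factor is $re^{O(\eta)}$ when $s'$ is within $\eta N$ of a typical
value. Let $|t|\le\eta N$. Summing over the skeletons that are typical for
the sum $n$, and then over those that are typical for $n-t$, gives
$$
C(n-t)\ge C^*(n)r^te^{-b\eta|t|},\qquad
C(n)\ge C^*(n-t)r^{-t}e^{-b\eta|t|}.
$$
With (\ref{eq:atypical}) these prove the first claim.

For $|t|>\eta N$ we use $C(n-t)r^{n-t}\le Z(r)=e^\Delta C(n)r^n$ and
$\Delta\le\eta^2N\le\eta|t|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separate}]
Let $\rt=re^{b\eta}$, with $b$ the constant implied in
Lemma~\ref{lem:ratio}. We claim that
\begin{equation}\label{eq:local}
\Prob(c|_S=x)=O\bigl(\rt^{\,|x|}\bigr)\quad\text{whenever }|S|\le K+1.
\end{equation}
Patch $g$ into $c$ on $S$ to obtain $c'$. Let $I$ consist of $S$ and the
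changed sites, and let $y=c|_I$. Then $c$ is determined by $(I,y,c')$.
There are $O(1)$ choices of $I\subseteq B(S,K)$, and $|c'|=n-|y|+j$ with
$0\le j\le K|I|$.
By Lemma~\ref{lem:ratio} there are $O(C(n)\rt^{\,|y|})$ choices of $c'$
for given $I$ and $y$. Summing over all $y$ that extend $x$ proves
(\ref{eq:local}).

By (\ref{eq:eta}), $\rt^{\,j}\sim r^j$ uniformly for $0\le j\le2\log N$.
In particular $N\rt^{\,\log N}\to1$.
Parts (a) and (b) follow by summing (\ref{eq:local}) over sites and over
edges.

For (c), note that $U-U_P$ is the sum of $1/z_v$ over the free sites having
a neighbor larger than $P$.
Fix $v$ and the vector $y$ of parts at its neighbors. This fixes $A_v$ and
$z_v$. By (\ref{eq:local}), the contribution to the expectation of $U-U_P$
on the event $M\le2\log N$ is
$$
O\Bigl(\rt^{\,|y|}\sum_{x\in A_v,\ x\le2\log N}\frac{\rt^{\,x}}{z_v}\Bigr)
=O\bigl(\rt^{\,|y|}\bigr).
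$$
Summing over $v$ and over all $y$ with an entry above $P$ gives
$O(N\rt^{\,P})$. Now (c) follows from Markov's inequality, part (a),
Lemma~\ref{lem:loose} and (\ref{eq:transfer}).
\end{proof}

\section{Proofs of Lemmas~\ref{lem:weak} and~\ref{lem:small}}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Write $[x]_k$ for the falling factorial. Fix $k$, let
$i_1,\dots,i_k=O(\log N)$, and let $t$ be their sum.
The probability that $(y_1,\dots,y_k)=(i_1,\dots,i_k)$ is
\begin{equation}\label{eq:weak}
\frac{[s]_t\,[m-1]_k}{[s+m-1]_{t+k}}\sim r^t(1-r)^k,
\end{equation}
because $\eta t\to0$ and $t^2/N\to0$.
So the joint factorial moments in (a) are asymptotic to those of the stated
Poisson variables. There are boundedly many variables and their means are
bounded. The method of moments, applied along subsequences on which the
means converge, gives (a).

For (b), the mean $\mu$ of $X_i$ is $\Theta(Nr^i)$.
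Comparing the left side of (\ref{eq:weak}) factor by factor shows that the
probability of $y_1=y_2=i$ is $1+O(N^{-1}\log^2N)$ times the square of the
probability of $y_1=i$.
The variance of $X_i$ is thus at most $\mu+O(\mu^2N^{-1}\log^2N)$.
Chebyshev's inequality gives (b) when $\mu\ge2k$. When $\mu<2k$ the bound
is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Take $P=K$. Each of the finitely many recurrent $j<Q$ contributes $o(1)$,
by Lemma~\ref{lem:surgery}(c) and (\ref{eq:transfer}).
For $j\ge Q$, condition on the skeleton.
With probability $1-o(1/N)$ it satisfies the hypotheses of
Lemma~\ref{lem:weak}, and $\zeta_j\ge X_{j-Q}$.
Summing Lemma~\ref{lem:weak}(b) over $j\le\log N-\omega$ gives the result.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:blocks} and~\ref{lem:fkg}}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $\ell$ be a multiple of $\kappa$. The {\em core} of the block
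$\{1,\dots,\ell\}^d$ consists of its points at $\ell^\infty$-distance more
than $p$ from its complement.
Let $\sB_\ell$ be the set of maps $\Z^d\to\N$ that satisfy the restriction
and agree with $g$ outside the core.
Let $Y_\ell(r,t)$ be the sum over $\sB_\ell$ of $\prod_vr^{c_v}e^{tF_v}$,
with $v$ ranging over the block. Then $\ln Y_\ell=O(\ell^d)$.

Place $k$ disjoint translates of the block, by vectors of $\kappa\Z^d$, in
the region of the cube where the periodic rules apply. Do this so that only
$O(N\ell/L)$ sites are uncovered. Let $S$ be the set of sites outside the
cores. Then $|S|=O(N/\ell+N\ell/L)$.
A condition involving a core site involves only sites of that block.
Hence the members of $\sC_L$ that agree with the background on $S$
correspond exactly to $k$-tuples of members of $\sB_\ell$.
Their total weight is $Y_\ell^k\,e^{O(|S|)}$.

Patching on $S$ maps all of $\sC_L$ into this set and changes $F$ by
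$O(|S|)$. By Lemma~\ref{lem:surgery}(a),
\begin{equation}\label{eq:blocks}
\frac1N\ln\sum_{c\in\sC_L}r^{|c|}e^{tF(c)}
=\frac{\ln Y_\ell(r,t)}{\ell^d}+O\Bigl(\frac1\ell+\frac\ell L\Bigr),
\end{equation}
locally uniformly. Letting $L$ and then $\ell$ tend to infinity shows that
the left side has a limit $\psi_F$, and that
\begin{equation}\label{eq:Y}
\ell^{-d}\ln Y_\ell(r,t)=\psi_F(r,t)+O(1/\ell).
\end{equation}
Thus $\psi_F$ is continuous and independent of the boundary rules.
To finish, take $\ell\sim\sqrt L$ in (\ref{eq:blocks}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fkg}]
If $c\le c'$ differ at $k$ sites, then $|c'|-|c|\ge k$, while
$|F(c')-F(c)|\le\Lambda k$ for a constant $\Lambda$.
So $X_+=\Lambda|c|+F$ and $X_-=\Lambda|c|-F$ are both increasing.
The Boltzmann weights satisfy the FKG condition with equality.
Apply the inequality to the sublattice of arrays with parts at most $T$,
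and let $T\to\infty$. For small $t$ of either sign we get
$$
\Ex_{r^{(L)}}e^{tX_+}\;\Ex_{r^{(L)}}e^{tX_-}\le\Ex_{r^{(L)}}e^{2t\Lambda|c|}.
$$
By Lemma~\ref{lem:blocks} the limits
$\chi_\pm(t)=\lim N^{-1}\ln\Ex_{r^{(L)}}e^{tX_\pm}$ exist. They are convex,
vanish at $0$, and satisfy
$$
\chi_+(t)+\chi_-(t)\le\psi(re^{2\Lambda t})-\psi(r).
$$
The right side vanishes at $0$ and is differentiable there.
So the jumps of the derivatives of $\chi_+$ and $\chi_-$ at $0$ have sum at
most zero. Both jumps are nonnegative by convexity, so both are zero.
Chernoff's bound now shows that $X_\pm/N$ is within $\epsilon$ of
$\chi_\pm'(0)$ outside an exponentially unlikely event.
Since $F=(X_+-X_-)/2$, the lemma follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:faults}}

Constants in this section depend only on $J$ and $H$, and not on $d$.
Let $\Prob_*$ make all parts independent, each at least $j$ with
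probability $r^j$. Let $\mathcal A$ be the event that the array is
alternating. Then
\begin{equation}\label{eq:lower}
\Prob_r=\Prob_*(\,\cdot\mid\mathcal A),\qquad
Z(r)=\Bigl(\frac r{1-r}\Bigr)^N\Prob_*(\mathcal A),\qquad
\Prob_*(\mathcal A)\ge w^{N/2}.
\end{equation}
The last bound comes from requiring all high parts to be at least $j$ and
all low parts to be at most $j$, where $w_j=w$.

\medskip\noindent{\bf Columns}.
Fix a coordinate direction, and call the lines in that direction columns.
They are the vertices of a bipartite graph that is regular of degree
$k=2d-2$. Call the columns in one of its two classes {\em active} and the
others {\em passive}.
For the $i$th site of an active column, let $y_i$ be its level computed
from its $k$ neighbors in passive columns only.
This gives a cyclic word $y=(y_1,\dots,y_L)$. Put
$$
u(y)=\#\{i:\ y_i\ne y_{i+1}\text{ or }y_i\notin H\}.
$$
On $\mathcal A$, if $y_{i-1}=y_i=y_{i+1}$, then the true level of site $i$
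is $y_i$. For example, if site $i$ is high, then sites $i\pm1$ are low and
have parts at most $y_{i\pm1}=y_i$.
It follows that the column contains at most $3u(y)$ faulty edges.

Say that a column {\em respects} $y$ if its $i$th part is at least $y_i$
when that site is high and at most $y_i$ when it is low.
Let $\alpha(y)$ be the $\Prob_*$-probability that an active column respects
$y$ and alternates along its own length. Let $\beta(y)$ be the same
probability for a passive column.

\medskip\noindent{\bf The cost of a word}.
We claim that, for some constant $t>0$,
\begin{equation}\label{eq:cost}
\alpha(y)\beta(y)\le
w^L\exp\Bigl(-2t\,u(y)-t\sum_{i:\,y_i\notin H}y_i\Bigr).
\end{equation}
Take one active and one passive column. In each position one has a high
site and the other a low site. So both respect $y$ with probability
$\prod_iw_{y_i}$, and given this event their parts remain independent.

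Let $u_1$ count the $i$ with $y_i\notin H$, and let $u_2$ count the $i$ for
which $y_i$ and $y_{i+1}$ are distinct members of $H$.
Then $u(y)\le2u_1+u_2$.
For $i$ counted by $u_2$, with conditional probability at least $a$, both
columns have the parts $y_i,y_{i+1}$ in positions $i,i+1$.
The two columns require opposite inequalities there, so one of them then
fails to alternate. At least $u_2/2$ of these $i$ have the same parity, and
their events are independent. Hence
$$
\alpha(y)\beta(y)\le(1-a)^{u_2/2}\prod_iw_{y_i}.
$$
For $j\notin H$ we have $w_j<w$ throughout the compact set $J$, and also
$w_j\le r^j$. Therefore $w_j\le we^{-a(j+1)}$ for all such $j$. This proves
(\ref{eq:cost}).

Consequently $\sum_y\bigl(\alpha(y)\beta(y)e^{tu(y)}\bigr)^k$ is at most
$w^{kL}\sum_y\prod_iT(y_i,y_{i+1})$, where
$$
T(j,j')=\begin{cases}
1&\text{if }j=j'\in H,\\
e^{-tk}&\text{if }j\in H\text{ and }j\ne j',\\
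e^{-tk(j+1)}&\text{if }j\notin H.
\end{cases}
$$
For every $j'$ we have $\sum_jT(j,j')\le1+be^{-tk}$.
Also $\sum_j\max_{j'}T(j,j')\le b$.
Replace $T(y_L,y_1)$ by $\max_{j'}T(y_L,j')$, and sum over
$y_1,\dots,y_L$ in turn. This gives
\begin{equation}\label{eq:words}
\sum_y\bigl(\alpha(y)\beta(y)e^{tu(y)}\bigr)^k
\le b\,w^{kL}(1+be^{-tk})^L.
\end{equation}

\medskip\noindent{\bf Combining the columns}.
Let $\Sigma$ be the sum of $u(y)$ over the $N/(2L)$ active columns.
Let $\mu$ be the law of one passive column under $\Prob_*$, restricted to
alternating columns and not normalized.
Integrating out the active columns gives
$$
\Ex_*\bigl(\mathbf 1_{\mathcal A}\,e^{t\Sigma}\bigr)
=\int\prod_{x\text{ active}}\alpha(y^x)e^{tu(y^x)}\prod_{\text{passive}}d\mu,
$$
where $y^x$ is the word of column $x$.
Each passive column is an argument of exactly $k$ factors.
If $y^x=y$, then all $k$ neighbors of $x$ respect $y$, an event of measure
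$\beta(y)^k$. Finner's inequality and (\ref{eq:words}) therefore yield
\begin{align*}
\Ex_*\bigl(\mathbf 1_{\mathcal A}\,e^{t\Sigma}\bigr)
&\le\Bigl(\sum_y\bigl(\alpha(y)\beta(y)e^{tu(y)}\bigr)^k\Bigr)^{N/(2Lk)}\\
&\le w^{N/2}\exp\bigl(bNe^{-tk}+bN/L\bigr).
\end{align*}
Since $\Sigma\ge0$, this and (\ref{eq:lower}) prove (\ref{eq:psi alt}).
They also give $\Ex_re^{t\Sigma}\le\exp(bNe^{-tk}+bN/L)$.

There are $2d$ choices of direction and active class, and every edge lies
in an active column for one of them. If at least $N/(40d)$ edges are
faulty, then $\Sigma\ge N/(240d^2)$ for some choice.
By Markov's inequality this has probability at most
$$
2d\exp\Bigl(-\frac{tN}{240d^2}+bNe^{-tk}+\frac{bN}L\Bigr),
$$
which is below $e^{-N/d^3}$ when $d$, and then $L$, is large. \qed

\section{Proofs of Theorems~\ref{thm:arrays}--\ref{thm:alt}}

We use Theorem~\ref{thm:main} freely here. Its proof, in the next section,
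depends only on Lemmas~\ref{lem:surgery}--\ref{lem:small}.

\begin{proof}[Proof of Theorem~\ref{thm:arrays}]
(a) Lemma~\ref{lem:blocks} gives the existence of $\psi$.
The second derivative of $\ln Z(r)$ with respect to $\ln r$ is the variance
of $|c|$ under $\Prob_r$. By conditioning on the skeleton with $P=K$, this
variance is at least $r(1-r)^{-2}\,\Ex_rm$.
By Lemma~\ref{lem:loose} it is at least $aN$, locally uniformly in $r$.
So $\psi$ is strictly convex in $\ln r$.

Let $\rho_L=N^{-1}\min|c|$, so that $1\le\rho_L\le K$.
For $r\le1/2$ we have
$$
r^{\rho_LN}\le Z(r)\le(2r)^{\rho_LN}Z(1/2)\le(2r)^{\rho_LN}.
$$
Letting $L\to\infty$ and then $r\to0$ shows that $\rho_L$ has a limit
$\rho_0$, and that $\psi(r)=\rho_0\ln r+O(1)$ as $r\to0$.

By Lemma~\ref{lem:loose} and (\ref{eq:crude}) at $r=1/2$, there is a
skeleton with sum at most $bN$ and at least $aN$ loose sites.
Hence $Z(r)\ge r^{bN}(1-r)^{-aN}$ for all $r$, and $\psi(r)\to\infty$ as
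$r\to1$.
For $\rho>\rho_0$ the function $\psi(r)-\rho\ln r$ thus tends to infinity
at both ends of $(0,1)$, and it has a unique minimizer.
Conversely, any $r$ equals $r(\rho)$ when $\rho$ is the slope of a
supporting line at $\ln r$. This slope exceeds $\rho_0$ by strict convexity.

\smallskip
(b) Put $E=NL^{-1/4}$. The upper bound on $\ln C(n)$ follows from
$C(n)\le Z(r)r^{-n}$ and Lemma~\ref{lem:blocks}.
For the lower bound we construct many arrays whose sum is slightly less
than $n$, and let one free part absorb the difference.

Use the $k$ blocks from the proof of Lemma~\ref{lem:blocks}, with
$\ell\sim\sqrt L$, and write $Y_\ell(x)=Y_\ell(x,0)$.
Start from the background. Near the center of the first block, plant a free
site $v$ whose neighbors have parts at most $K$, as in the proof of
Lemma~\ref{lem:surgery}(c).
Fill the other $k-1$ blocks independently from the Boltzmann distribution
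on $\sB_\ell$ with a parameter $x$.
Let $T$ be the sum of the resulting array. The sites outside these $k-1$
blocks contribute a fixed amount $T_0=O(E)$.

Let $\lambda$ be a large constant, and define $\rho'$ by
$(k-1)\ell^d\rho'=n-T_0-2\lambda E$. Then $\rho'\to\rho$.
By (\ref{eq:Y}), the function $\ell^{-d}\ln Y_\ell(x)-\rho'\ln x$ converges
locally uniformly to $\psi(x)-\rho\ln x$, which has a strict minimum at
$r$. So it has a stationary point $x$ with $x\to r$.
For this $x$ the mean of $T$ is $n-2\lambda E$.

The argument for (\ref{eq:crude}) applies to a single block, and shows that
its sum has second moment $O(\ell^{2d})$.
So $T$ has variance $O(k\ell^{2d})=O(N^2L^{-d/2})=O(E^2)$, with a constant
that does not depend on $\lambda$.
For large $\lambda$, Chebyshev's inequality gives
$$
n-3\lambda E\le T\le n-\lambda E
$$
with probability at least $1/2$.
Each filling has probability $x^{T-T_0}/Y_\ell(x)^{k-1}$.
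By (\ref{eq:Y}) and the definition of $r$, the natural logarithm of the
number of fillings in this range is at least
$$
N\bigl(\psi(x)-\rho\ln x\bigr)-O(E)\ \ge\
N\bigl(\psi(r)-\rho\ln r\bigr)-O(E).
$$
Add $n-T\ge\varphi(K)$ to the part at $v$. This turns distinct fillings into
distinct members of $\sC_L$ with sum $n$, and proves the lower bound.
Comparison with Lemma~\ref{lem:blocks} gives $\Delta=O(E)$.

\smallskip
(c) By the proof of (a), $\psi$ increases strictly from $-\infty$ to
$\infty$, so $r$ is well defined. Choose $\rho$ with $r(\rho)=r$.
Applying (b) to a side with $n=\rho L^d+O(L^{d-1})$ shows that there are at
least $r^{-n}\exp(-O(n^{1-1/(4d)}))$ arrays of sum $n$.
There are at most $n$ possible sides. So with probability at least $1-1/n$,
the chosen side accounts for at least a fraction $n^{-2}$ of all arrays,
and its count $C(n)$ obeys a lower bound of the same form.
Since $C(n)\le\binom nN$, this forces $N=\Theta(n)$.
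Finally $\ln Z(r)=O(NL^{-1/2})$ because $\psi(r)=0$. The bound on $\Delta$
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
For fixed $P$, the variable $W_P$ is a local sum.
By Lemma~\ref{lem:fkg}, (\ref{eq:transfer}) and $\Delta=o(N)$, the ratio
$W_P/N$ converges in $\Prob$-probability to a constant $C_P$.
Lemma~\ref{lem:separate}(c) gives $|C_P-C_{P'}|\le r^{P/2}+r^{P'/2}$ for
large $P$ and $P'$. So $C_P$ has a limit $C$, and the same lemma shows that
$U/N\to C$ in probability. Thus $W/N\to C$, and $C>0$.
If $\omega$ grows slowly enough, replacing $W$ by $CN$ changes the law of
the Poisson variables in Theorem~\ref{thm:main}(b) by $o(1)$.
Parts (c)--(g) then follow for this choice of $W$ exactly as in the next
section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Divide the torus into cells of side $3$, and join sites at
$\ell^\infty$-distance at most $5$.
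In each cell, in the same way, name $2d+2$ of the parts
$x,y,e_1,e_1',\dots,e_d,e_d'$, and require the others to equal $1$.
For a large fixed integer $k$, impose the conditions
$$
y\in\{1,2\},\qquad x+y\ge3,\qquad e_i+e_i'=k+1.
$$
Require also that $e_i=1$ if $y$ differs from its value in the next cell in
direction $i$.

Take the background $x=2$, $y=1$, $e_i=1$, $e_i'=k$.
To patch, reset every cell that meets $S$, and put $e_i=1$, $e_i'=k$ in the
adjacent cells. The free sites are exactly those named $x$, and every value
$x\ge2$ is always allowed. All other parts are at most $k$.
So this is an array class.

An array is specified by the $y$'s, the $e_i$'s and the totals $x+y$.
The totals are arbitrary integers that are at least $3$, and they alone
determine the sum. Hence $\psi(r)$ is an affine combination of $\ln r$ and
$\ln(1-r)$, which is analytic.
Moreover, for every possible $n$, the probability of a configuration of
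$y$'s is proportional to $k$ raised to the number of adjacent pairs of cells
that agree. The spins $2y-3$ therefore form an Ising model in zero field,
at inverse temperature $\frac12\ln k$.
For large $k$, Peierls' argument (see~\cite{FV}) shows that the product of
any two spins has mean at least $1/2$, uniformly in $L$.
The average spin thus has mean zero and variance at least $1/2$.

By (\ref{eq:U}), $U=(1-r)\sum_{\text{cells}}r^{y-3}$.
So $U/N$ is a nonconstant affine function of the average spin, and the
variance of $W/N$ is bounded away from zero.
Let $j=\lfloor\log N\rfloor$. Every subsequence has a further subsequence
along which $Wr^j$ converges in law to a bounded nonconstant variable.
By Theorem~\ref{thm:main}(b), $\zeta_j$ then converges to a mixture of
Poisson laws whose variance exceeds its mean.
This limit is not Poisson. Since the Poisson laws form a closed set in total
variation, the theorem follows.
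\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
By Lemma~\ref{lem:blocks} we may work on the torus, with $\kappa=4d$.
Formula (\ref{eq:psi alt}) is part of Lemma~\ref{lem:faults}.

We have $w_j>w_{j-1}$ exactly when $r^j(1+r)>1$.
With $r_0=0$, it follows that $j$ is the only maximizer of $w_j$ for
$r_j<r<r_{j+1}$.
We may assume that $J=[r_h-\epsilon,r_h+\epsilon]$ lies in
$(r_{h-1},r_{h+1})$. Then Lemma~\ref{lem:faults} applies on $J$ with
$H=\{h-1,h\}$.

\medskip\noindent{\bf Good and bad cubes}.
For $z\in(\Z/(L/d)\Z)^d$ consider the cube $dz+\{0,\dots,2d\}^d$.
Its interior has $\sigma=2d-1$ sites in each direction, and the parts in
the cube determine the levels of the interior sites.
Call $z$ {\em good of level $j$} if more than $9/10$ of these sites have
level $j$, and {\em bad} if there is no such $j$.
The interiors for adjacent $z$ and $z'$ share at least a third of their
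sites. So adjacent good points have the same level.

If $z$ is bad, at least $\sigma^{2d}/10$ ordered pairs of interior sites
have different levels. Join each pair by the path that corrects the
coordinates in order. Every such path contains a faulty edge, and no edge
lies on more than $\sigma^{d+1}$ of the paths.
So the interior has at least $\sigma^{d-1}/10\ge(2d)^d/(40d)$ faulty edges.

The $N/(2d)^d$ cubes with $z$ in one residue class modulo $2$ tile the
torus. If all are bad, at least $N/(40d)$ edges are faulty.
Reflections in coordinate hyperplanes through sites preserve the high and
low sites, and the restrictions involve only adjacent sites.
So the chessboard estimate applies to each of these tilings.
With Lemma~\ref{lem:faults}, it shows that any $j$ points in one residue
class are all bad with probability at most $\delta^j$, where
$$
\delta=\exp\bigl(-(2d)^d/d^3\bigr).
$$

\medskip\noindent{\bf Distant cubes agree}.
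Let $z$ and $z'$ differ in at most one coordinate, and consider a
two-dimensional coordinate torus containing both.
Suppose that no path of good points joins them in it.
Then one of them is bad, or there is a circuit of bad points, with diagonal
steps allowed, that surrounds one of them or winds around the torus.
In each case there is, for some $j\ge1$, a path of $j$ distinct bad points
starting within $\ell^\infty$-distance $j$ of $z$ or $z'$.
At least $j/4$ of its points lie in one residue class.
The probability of this is at most
$$
\sum_{j\ge1}2(2j+1)^2\,8^j\,\delta^{j/4}=O(\delta^{1/4}).
$$
For arbitrary $z$ and $z'$, change one coordinate at a time.
Since $d\delta^{1/4}\to0$, we obtain for large $d$, large $L$ and all
$r\in J$,
\begin{equation}\label{eq:order}
\Prob_r(z\text{ and }z'\text{ are good of the same level})\ge7/8.
\end{equation}

\medskip\noindent{\bf The transition}.
Let $F$ count the points $z$ that are good of level $h$, out of all
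$N'=N/d^d$ points. This is a local sum.
At $r=r_h-\epsilon$ apply Lemma~\ref{lem:faults} with $H=\{h-1\}$, and at
$r=r_h+\epsilon$ apply it with $H=\{h\}$.
A site with level outside $H$ is an end of a faulty edge, and translations
act transitively on the high sites and on the low sites.
So in both cases each site has level outside $H$ with probability at most
$1/100$, once $d$ and $L$ are large.
By Markov's inequality, $\Ex_rF\le N'/10$ at the left end of $J$ and
$\Ex_rF\ge9N'/10$ at the right end.

By continuity there is an $r^{(L)}\in J$ with $\Ex_{r^{(L)}}F=N'/2$.
Pass to a subsequence along which $r^{(L)}\to r^*\in J$.
If $r^*$ were not a transition point, Lemma~\ref{lem:fkg} would give
$F/N'\to1/2$ in probability. Then
$\Ex_{r^{(L)}}\bigl(F(N'-F)\bigr)\sim(N')^2/4$.
But (\ref{eq:order}) bounds this expectation by $(N')^2/8$.
Hence $r^*$ is a transition point.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

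\begin{proof}[Proof of Theorem~\ref{thm:main}(a,b)]
Part (a) follows from Lemma~\ref{lem:ratio} and (\ref{eq:eta}).

For (b), first fix an integer $\omega\ge K$ and put $P=2\omega$.
Let $W$ be $W_P$ truncated to the interval $[aN,bN]$ of
Lemma~\ref{lem:loose}. This is a function of the skeleton.
With probability $1-o(1)$, we have $W=W_P$ and the skeleton satisfies the
hypotheses of Lemma~\ref{lem:weak}.
Given such a skeleton, the numbers of loose parts of the sizes $j$ with
$|j-\log N|\le\omega$ are within $o(1)$ of independent Poisson variables
with means
$$
m(1-r)r^{j-Q}=Wr^j.
$$

For large $N$ we have $\log N-\omega\ge Q$.
By Definition~\ref{def:free}(a), a part of at least this size is loose
unless it has a neighbor exceeding $P$.
By Lemma~\ref{lem:separate}(a,b), outside an event of probability
$O(r^\omega)+o(1)$, all such parts are loose and none exceeds
$\log N+\omega$.
The probability that $\xi_j>0$ for some $j>\log N+\omega$ is also
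$O(r^\omega)$.
So the total variation distance in (b) is at most $O(r^\omega)+o(1)$.
By Lemma~\ref{lem:separate}(c), so is $\Prob(|W-U|>r^\omega N)$.

The constants $a$ and $b$ and those implied in $O(r^\omega)$ do not depend
on $\omega$. Letting $\omega\to\infty$ sufficiently slowly with $N$ gives
(b) and the stated properties of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c--g)]
Define $\xi_j$ for all $j\in\Z$. Since $aN\le W\le bN$, for fixed $\omega$,
\begin{equation}\label{eq:xi tails}
\sum_{j\le\log N-\omega}\Prob(\xi_j\le k)=O(r^\omega),\qquad
\sum_{j\ge\log N+\omega}\Prob\Bigl(\sum_{i\ge j}\xi_i>0\Bigr)=O(r^\omega).
\end{equation}
Lemmas~\ref{lem:small} and~\ref{lem:separate}(a) give the same bounds, up to
$o(1)$, for the $\zeta_j$ with $j$ recurrent.

Consider the events that the largest value present is at most $k$, that
there is no gap, and that the largest value occurs exactly $k$ times.
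By these bounds, each of them, for the $\zeta_j$ and the $\xi_j$ alike,
agrees with one and the same event in the counts with $j\ge\log N-\omega$,
up to probability $O(r^\omega)+o(1)$.
Apply (b), and then let $\omega\to\infty$.
The three probabilities are within $o(1)$ of their values for the $\xi_j$.
Given $W$, those values are
$$
\exp\Bigl(-\frac{Wr^{k+1}}{1-r}\Bigr),\qquad q(W),\qquad
\sum_{j\in\Z}\frac{(Wr^j)^k}{k!}\exp\Bigl(-\frac{Wr^j}{1-r}\Bigr).
$$
The last sum is $(1-r)^k\pi_k(W/(1-r))$.
This proves (e), (f) and the first formula in (c).

The expectations in (c), (d) and (g) are
$$
\sum_{j\ge1}\Prob(M\ge j),\qquad
\sum_{j\text{ recurrent}}\Prob(\zeta_j>0),\qquad
\sum_{j\text{ recurrent}}\Prob(\zeta_j=k).
$$
Replace each term by its counterpart for the $\xi_j$.
For fixed $\omega$, the terms with $|j-\log N|\le\omega$ change by $o(1)$ in
total, by (b). The other terms change by $O(r^\omega)+o(1)$ in total, by
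(\ref{eq:xi tails}) and its analogue for the $\zeta_j$.
In the first sum we use here that $M<j$ implies
$\zeta_{\max(j,\varphi(K))}=0$.
Now let $\omega\to\infty$.
Each of the $\nu$ nonrecurrent values has $\Prob(\xi_j>0)\to1$ and
$\Prob(\xi_j=k)\to0$, and the terms of $\pi_k(W)$ with $j\le0$ sum to
$o(1)$. So the three expectations are, up to $o(1)$,
$$
\Ex f\Bigl(\frac W{1-r}\Bigr),\qquad \Ex f(W)-\nu,\qquad \Ex\pi_k(W).
$$
This completes the proof.
\end{proof}

\end{document}
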